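\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hB}{\widehat{\cB}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\hF}{\widehat{\cF}}
\newcommand{\hU}{\widehat{\cU}}
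\newcommand{\hV}{\widehat{\cV}}
\newcommand{\he}[1]{^{\{#1\}}}
\newcommand{\mon}{\mathfrak m}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Vis}{Vis}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Optimal Cellular Covers in Sharply O-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $n$-dimensional complex cell in a sharply o-minimal structure has a prepared cellular cover, compatible with $M$ given analytic subsets, whose size is $M^n$ times a polynomial in the degree. The subsets may have any codimension, and the complexity of the covering cells is independent of $M$. We also determine the exponents of the two extension parameters. All three exponents are optimal.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A complex cell is an iterated family of discs, annuli and similar plane domains, whose radii depend holomorphically on the preceding coordinates. Binyamini and Novikov~\cite{BN} introduced these objects in order to parametrize analytic sets uniformly in families. Each cell $\cC$ comes with an extension $\cC\he{\sigma}$, which grows as $\sigma$ decreases, and holomorphic functions on the extension are very rigid on $\cC$.

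The central result of the theory is the cellular parametrization theorem. Given $M$ analytic hypersurfaces of $\cC\he{\rho}$, it covers $\cC$ by images of cells whose $\{\sigma\}$-extensions are mapped into each hypersurface or into its complement. The algebraic and subanalytic cases were treated in~\cite{BN}. Binyamini, Carmon and Novikov~\cite{BCN} proved the theorem in sharply o-minimal structures. For data of format $F$ and degree $D$ they obtain $\poly_F(D,M,\rho,1/\sigma)$ cells, of complexity independent of $M$. The exponents in this bound are unspecified and may depend on $F$. Each step of their induction passes from $M$ hypersurfaces to about $M^2$ discriminants, so the resulting exponent of $M$ is at least exponential in the dimension.

In this paper we find the true exponents of $M$, $\rho$ and $1/\sigma$, and we remove the assumption that the sets are hypersurfaces. We state the results informally here. The precise versions are Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:cutting}.

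\begin{introtheorem}[Optimal cellular parametrization]\label{thm:A}
Let $0<\sigma\le1\le\rho$, and let $Z_1,\dots,Z_M$ be analytic subsets, of any codimension, of an $n$-dimensional cell $\cC\he{\rho}$. Suppose that these data have format $F$ and degree $D$. Then $\cC$ is covered by
\[
\poly_F(D)\cdot(M\rho/\sigma^3)^n
\]
prepared maps from cells with $\{\sigma\}$-extensions, compatible with every $Z_i$, of format $O_F(1)$ and degree $\poly_F(D)$.

Conversely, for $M\ge2n$, some arrangements of $M$ hyperplanes require $\Omega_n\big((M\sigma^{-3}+\rho\sigma^{-2})^n\big)$ prepared maps.
\end{introtheorem}

Thus, up to the factor $\poly_F(D)$, the bound is sharp jointly in $M$ and $\sigma$ when $\rho$ is fixed, and sharp in $\rho$ when $M$ and $\sigma$ are fixed. We do not determine the order of growth when $\rho$ and $M/\sigma$ are both large, and we do not estimate the exponent of $D$.

The main step is a weighted statement, which is better suited to induction.

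\begin{introtheorem}[Cutting theorem for complex cells]\label{thm:B}
Let finitely many cellular maps into $\C^n$ be given, of format $F$ and degree $D$, and let $r\ge1$. Then $\C^n$ is covered by $\poly_F(D)\cdot r^n$ cells of format $O_F(1)$ and degree $\poly_F(D)$, each of which is crossed by at most a fraction $1/r$ of the given maps.
\end{introtheorem}

For large $r$ this gives a common refinement of the given cells. Such refinements were constructed by Binyamini~\cite[Section 6.2]{Bin} and, with unspecified polynomial bounds, by Carmon~\cite[Section 3]{Car}. Our notion of crossing is a variant of the condition defining Carmon's simultaneous covers. The form of Theorem~\ref{thm:B} is modeled on the optimal cuttings of real hyperplane arrangements due to Chazelle and Friedman~\cite{CF}; see~\cite{CGS} for cuttings in distal structures. For curved real hypersurfaces the standard tool is vertical decomposition, which gives a partition into $O(M^{2n-4+\varepsilon})$ cells for $n\ge4$ \cite{CEGS,Kol,AES}. Our cells overlap, and the proof makes essential use of this freedom.

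We use the theorems of~\cite{BCN} as input, applied to small numbers of hypersurfaces at a time. From~\cite{BN} we take the fundamental lemmas, the ideas of monomialization and refinement, and the idea of covering a fiber according to the clusters of its special points.

Section~\ref{sec:prelim} contains the definitions, the precise statements, an outline of the proof and three analytic lemmas. Theorem~\ref{thm:B} is proved in Section~\ref{sec:cutting} and Theorem~\ref{thm:A} in Section~\ref{sec:main}. Appendix~\ref{sec:real} treats real cellular covers.

\begin{remark}[Asymptotic notation]
We write $\poly_a(b)$ for a quantity bounded by a polynomial in $b$ depending only on $a$ and on the structure, and use $O_a$ and $\Omega_a$ similarly. The letter $P$ denotes a quantity $\poly_F(D)$ which may change at each occurrence. A choice such as $\sigma=1/P$ means that this quantity is taken sufficiently large.
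\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sharply o-minimal structures}
As in~\cite{BCN}, we fix a sharply o-minimal structure $\{\cS_{F,D}\}$ with sharp cell decomposition~\cite{BNZ}. Every sharply o-minimal filtration reduces to one of this kind \cite[Theorem 1.9]{BNZ}, so our bounds on the number of cells hold without the last assumption.

A set or map is \emph{tame} if it belongs to $\cS_{O_F(1),\poly_F(D)}$. The tameness bounds and the quantities $P$ in a conclusion depend only on those in the hypotheses. They never depend on other parameters, such as $M$, $\rho$, $\sigma$ or weights. We use the following facts from~\cite{BNZ}, reviewed in \cite[Section 2.1]{BCN}.
\begin{enumerate}
\item[(S1)] A first-order formula of length $O_F(1)$, involving tame sets and real polynomials of degree at most $P$, defines a tame set.
\item[(S2)] A tame set has at most $P$ connected components, and each is tame.
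\item[(S3)] Any $m$ tame subsets of a Euclidean space determine at most $\poly_F(D,m)$ membership patterns.
\end{enumerate}

\subsection{Complex cells}

\subsubsection{Cells, extensions and covers}
We follow \cite[Section 2.2]{BCN}. In a \emph{cell} $\cC=\cF_1\odot\dots\odot\cF_\ell\subset\C^\ell$, the coordinate $z_j$ ranges over a fiber $\cF_j$ of one of the forms
\begin{gather*}
*=\{0\},\qquad D(r)=\{|z|<|r|\},\qquad D_\circ(r)=\{0<|z|<|r|\},\\
D_\infty(r)=\{|z|>|r|\},\qquad A(r_1,r_2)=\{|r_1|<|z|<|r_2|\}.
\end{gather*}
The \emph{radii} are nowhere vanishing holomorphic functions on $\cF_1\odot\dots\odot\cF_{j-1}$, with $|r_1|<|r_2|$. We call the last three types \emph{annular}. The \emph{length} of $\cC$ is $\ell$, and its dimension is the number of fibers other than $*$. Tameness of a cell includes tameness of its radii, and tameness of a map includes tameness of its domain. A factor $\C$ stands for the two fibers $D(2)$ and $D_\infty(1)$.

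For $0<\delta<1$, the \emph{extension} $\cC^\delta$ is obtained by dividing outer radii by $\delta$ and multiplying inner radii by $\delta$. The notation presupposes that the radii continue to the enlarged bases and keep the properties above. The extension $\cC\he{\rho}$ uses $\delta=\rho/(\pi+\sqrt{\pi^2+\rho^2})$ for discs and $\delta=e^{-\pi^2/2\rho}$ for annular fibers. We write $\hC=\cC^{1/2}$. For $\sigma,\sigma'\le1$ one has
\[
\cC\he{8}\subset\hC,\qquad \cC^{1/4}\subset\cC\he{1},\qquad
\hC\he{\sigma}\subset\cC\he{\sigma/4},\qquad
(\cC\he{\sigma})\he{\sigma'}\subset\cC\he{\sigma\sigma'/8}.
\]
We use these inclusions without comment.

A holomorphic map $f:\cC\to\C^\ell$ is \emph{cellular} if each $f_j$ depends only on $z_1,\dots,z_j$, and $\partial f_j/\partial z_j$ has no zeros when $\cF_j\ne*$. It is \emph{prepared} if moreover $f_j=\pm z_j^{q_j}+\phi_j(z_1,\dots,z_{j-1})$ with $q_j\in\Z\setminus\{0\}$. A cellular map is an immersion, so if it is tame then its fibers have at most $P$ points. For a tame prepared map it follows that $|q_j|\le P$ in annular coordinates, while $q_j=1$ in disc coordinates.

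A \emph{cellular cover} is a finite family of cellular maps $h:\cU\he{\sigma}\to\cC\he{\rho}$ such that the sets $h(\cU)$ cover $\cC$. A map is \emph{compatible} with a set if its whole image lies in that set or misses it.

\begin{theorem}[{\cite[Theorems 2.30, 2.37 and 2.39]{BCN}}]\label{thm:BCN}
Let $\cC\he{\rho}$ be a tame cell and let $\sigma>0$.
\begin{enumerate}
\item[(a)] Given $m\ge0$ tame analytic hypersurfaces of $\cC\he{\rho}$, there is a cellular cover by $\poly_F(D,m,\rho,1/\sigma)$ tame maps $\cU\he{\sigma}\to\cC\he{\rho}$ compatible with all of them.
\item[(b)] Given a tame cellular map $f$ on $\cC\he{\rho}$, there is a cellular cover by $\poly_F(D,\rho,1/\sigma)$ tame maps $h:\cU\he{\sigma}\to\cC\he{\rho}$ such that each $f\circ h$ is prepared.
\end{enumerate}
\end{theorem}

We refer to the case $m=0$ of (a) as \emph{refining}. A holomorphic function is called \emph{pure} if it vanishes identically or nowhere. The \emph{oscillation} of a function is the diameter of its image in the chordal metric $|u-v|/\sqrt{(1+|u|^2)(1+|v|^2)}$.

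\begin{lemma}[{\cite[Lemmas 20 and 22]{BN}}]\label{lem:fund}
Let $u$ be holomorphic on a cell $\cC\he{\sigma}$ of length $\ell$, where $\sigma\le1$.
\begin{enumerate}
\item[(a)] If $|u|<1$, then $u(\cC)$ has diameter $O_\ell(\sigma)$ in the hyperbolic metric of the unit disc.
\item[(b)] If $u$ omits $0$ and $1$, then either $u(\cC)$ lies within spherical distance $e^{-\Omega_\ell(1/\sigma)}$ of $\{0,1,\infty\}$, or it has hyperbolic diameter $O_\ell(\sigma)$ in $\C\setminus\{0,1\}$. In particular, $u$ has oscillation $O_\ell(\sigma)$ on $\cC$.
\end{enumerate}
\end{lemma}

Fibers of type $D_\infty$, which are not used in~\cite{BN}, reduce to $D_\circ$ by inversion.

\subsubsection{The main theorems}

\begin{theorem}[Optimal cellular parametrization]\label{thm:main}
Let $0<\sigma\le1\le\rho$ and $M\ge1$. Let $\cC\he{\rho}$ be a cell of dimension $n$ and let $Z_1,\dots,Z_M\subset\cC\he{\rho}$ be analytic subsets, all in $\cS_{F,D}$. Then there is a cellular cover $\{f_j:\cC_j\he{\sigma}\to\cC\he{\rho}\}$ of size
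\[
\poly_F(D)\cdot(M\rho/\sigma^3)^n
\]
in which every $f_j$ is prepared, is compatible with every $Z_i$, and belongs to $\cS_{O_F(1),\poly_F(D)}$.
\end{theorem}

For other positive $\rho,\sigma$ one applies the theorem with $\max(\rho,1)$ and $\min(\sigma,1)$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\sigma\le1\le\rho$, $n\ge1$, $M\ge2n$ and $\cC=D(1)^n$. There are $M$ hyperplanes such that every cellular cover $\{\cC_j\he{\sigma}\to\cC\he{\rho}\}$ by prepared maps compatible with them has size $\Omega_n\big((M\sigma^{-3}+\rho\sigma^{-2})^n\big)$, whatever the complexity of the maps.
\end{theorem}

\begin{definition}
A \emph{chart} in $\C^n$ is a cellular map $f:\hC\to\C^n$. Its \emph{core} is $f(\cC)$, and charts are said to \emph{cover} a set if their cores do.

Let $g$ be a holomorphic map from a cell to $\C^n$, regarded also as a map on the universal cover $X$ of that cell. A \emph{lift} of $g$ to $f$ is a holomorphic map $h:X\to\hC$ with $f\circ h=g$. We say that $f$ \emph{does not cross} $g$ if, whenever $g(s)=f(z)$ with $s\in X$ and $z\in\cC$, there is a lift with $h(s)=z$.
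\end{definition}

A lift is determined by its value at one point. If $f$ does not cross $g$, then the image of $g$ misses the core of $f$ or lies in the image of $f$, and $f$ does not cross any composition $g\circ g'$. If charts $h_\iota$ into $\hC$ cover $\cC$ and no $f\circ h_\iota$ crosses $g$, then neither does $f$.

\begin{theorem}[Cutting theorem]\label{thm:cutting}
Let finitely many tame charts in $\C^n$ be given, with positive weights of sum $W$. Then $\C^n$ is covered by $P(1+W)^n$ tame charts, each of which is crossed by a subfamily of weight at most $1$.
\end{theorem}

\begin{remark}\label{rem:local}
The theorem has a local form. If $\hU\subset\C^n$ is a tame cell, then $\cU$ is covered by $P(1+W)^n$ such charts with images in $\cU^{3/4}$. To see this, refine to cover $\cU$ by $P$ charts into $\cU^{3/4}$ and add them to the family with weight $2$. Then apply the theorem and discard the charts which miss $\cU$.
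\end{remark}

\subsection{Outline of the proof}
Theorem~\ref{thm:cutting} is proved by induction on the dimension. In $\C^n\times\C$ it reduces to the case of weighted graphs $y=\phi_i(x)$. We must avoid comparing all pairs of graphs over a common base. Instead we choose one graph $y=a(x)$ as a center and cut the base only along the sets $\phi_i=a$. With $(W/k)^n$ base cells, all the differences $\phi_i-a$ outside a set of weight $k$ vanish identically or are almost constant multiples of monomials.

Only $P$ exponent vectors occur, and monomials with the same exponent are ordered by their coefficients. Hence finding the graphs nearest to the center requires only $P$ comparisons, however many graphs there are. This yields, over each base cell, a \emph{packet} of about $k^n$ charts adapted to clusters of weight $k$ around the center.

A lemma in plane geometry shows that each point is served, for some $k=L^j$, by a set of centers of weight at least $k$. A random selection then retains about $(W/k)^{n+1}$ packets of level $k$, with no logarithmic loss in $W$. They contain about $W^{n+1}/k$ charts, and the sum over the levels converges.

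For Theorem~\ref{thm:main}, we cover each $Z_i$ separately by $P$ charts contained in it, and apply the cutting theorem to all these charts.

\subsection{Monomialization and refinement}
The arguments of the annular coordinates identify the fundamental group of a cell $\cU$ with a lattice. Let $\cU_{\times\nu}$ be the preimage of $\cU$ under the map raising every annular coordinate to the power $\nu$ (cf.\ \cite[Section 2.6]{BN}). This is the covering associated with $\nu\pi_1(\cU)$. It is a cell, because the pulled back radii have winding numbers divisible by $\nu$ and so have $\nu$-th roots. By (S2), it is tame if $\cU$ is tame and $\nu\le P$. Also,
\begin{equation}\label{eq:nu}
(\cU_{\times\nu})\he{\nu\sigma}\subset(\cU\he{\sigma})_{\times\nu}.
\end{equation}
A holomorphic map on the universal cover of $\cU$ is called \emph{finite-valued} if it descends to a tame map on $\cU_{\times\nu}$ for some $\nu\le P$. Part (c) below is a version of the monomialization lemma of~\cite{BN}; see also~\cite{Car}.

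\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item[(a)] A tame holomorphic map $g$ on a cell has at most $P$ lifts to a tame chart $f$, and each is finite-valued.
\item[(b)] If $u$ is a finite-valued function on $\cU\he{\sigma}$ and $u(u-1)$ is pure, then $u$ has oscillation at most $P\sigma$ over $\cU$.
\item[(c)] Let $u$ be a finite-valued function without zeros on $\cU\he{\sigma}$, where $\sigma\le1/P$. Then $u=cs^\alpha e^{\theta}$, with $c\in\C^*$ and $|\theta|\le P\sigma$ over $\cU$. The vector $\alpha$ is supported on the annular coordinates, and its entries have numerators and a common denominator bounded by $P$. It is integral if $u$ is single-valued.
\end{enumerate}
\end{lemma}

In particular, the exponents in (c) belong to a set $\cE$ of size $P$.

\begin{proof}
(a) The fibers of $f$ have at most $P$ points, which bounds the number of lifts. The fundamental group permutes the lifts. The stabilizer of a lift $h$ has some index $\nu\le P$, so it contains $\nu\pi_1$, and $h$ descends to the $\nu$-cover. Since $f$ is locally injective, the graph of $h$ is open and closed in the tame set $\{(s,z):g(s)=f(z)\}$ over that cover. It is therefore tame by (S2).

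(b) Either $u$ is constant or it omits $0$ and $1$. Apply \eqref{eq:nu} and Lemma~\ref{lem:fund}(b).

(c) By \eqref{eq:nu} we may assume that $u$ is single-valued. Along a tame path, the set where a tame nonvanishing function is real has at most $P$ components, so its argument changes by at most $P$.

Choose the integral vector $\alpha$ so that $u/s^\alpha$ has a logarithm. For an annular coordinate $j$, take a tame loop on which the earlier coordinates are fixed, $s_j$ turns once, and each later coordinate equals one of its radii (or $0$, for type $*$). The winding number of $u\prod_{m>j}s_m^{-\alpha_m}$ on this loop is $\alpha_j$. Downward induction gives $|\alpha_j|\le P$.

Every point of $\cU\he{\sigma}$ is joined to a fixed point by a tame path. Move the last coordinate along a ray and a circular arc to one of its radii. Then do the same with the preceding coordinate, letting the last one follow its radius, and so on. Thus $\log(u/s^\alpha)$ takes values in a horizontal strip of width $P$. By Lemma~\ref{lem:fund}(a), its values on $\cU$ have hyperbolic diameter $O_F(\sigma)$ in the strip, hence Euclidean diameter at most $P\sigma$.
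\end{proof}

\begin{lemma}\label{lem:osc}
Let $u_1,\dots,u_m$ be tame holomorphic functions on $\cC^\delta$, and let $0<\eta<1$. Then $\cC$ is covered by $\poly_F(D,m,1/\eta,1/(1-\delta))$ tame charts $h:\hU\to\cC^\delta$ with the following property. Each $u_\iota\circ h$ is pure, and for every $\nu\ge1$ its $\nu$-th roots have oscillation at most $\nu\eta$ on the universal cover of $\hU$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:BCN}(a) to make all $u_\iota$ and $u_\iota-1$ pure on cells $\hU\he{\sigma}$, with $\sigma$ a small multiple of $\eta$. A $\nu$-th root is constant or omits $0$ and $1$, and it is single-valued on the $\nu$-cover. Apply \eqref{eq:nu} and Lemma~\ref{lem:fund}(b).
\end{proof}

Call a cellular map $h$ from a cell $\cU$ into an extension of $\cC$ \emph{elementary} if, for each $j$, the difference $h_j(s)-s_j$ is a constant linear combination of the pullbacks of the $j$-th radii of $\cC$, and each $j$-th radius of $\cU$ is a constant multiple of one of these pullbacks. Compositions of elementary maps are elementary. By (S1), all elementary maps into a given tame cell are tame, with the same bounds.

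The next lemma is a quantitative form of the refinement theorem \cite[Theorem 9]{BN}, modified so as to preserve preparedness.

\begin{lemma}\label{lem:refine}
Let $0<\sigma\le1\le\rho$, and let $f$ be a tame prepared map on an $n$-dimensional cell $\cC\he{\rho}$. There is a cellular cover by $P(\rho\sigma^{-2}+\sigma^{-3})^n$ tame maps $h:\cU\he{\sigma}\to\cC\he{\rho}$ such that each $f\circ h$ is prepared. Coordinates of type $D$ or $*$ keep their type. If $f$ is the identity, the maps $h$ are elementary.
\end{lemma}

\begin{proof}
We use induction on the length. Write $\cC=\cB\odot\cF$, let $\pm z^q+\phi$ be the last component of $f$, and put $T=\pi^2/2\sigma>4$. Cover $\cB$ with $\sigma/P$ in place of $\sigma$, which costs a factor $P$, and pull back to one of the resulting cells $\cU$. If $\cF=*$ we are done.

The \emph{depth} of $z$ is $\log|r/z|$ with respect to an outer radius $r$, and $\log|z/r|$ with respect to an inner one. The \emph{collar} of width $T'$ consists of the points of depth in $[0,T']$. The fiber $\cF\he{\rho}$ contains all nonzero points whose depths exceed $-1/\rho$.

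We first cover everything except some collars. For $\cF=D(r)$, cover $D(r/e)$ by $O(\sigma^{-2})$ translates, by multiples of $r$, of the disc whose $\{\sigma\}$-extension is $D(r/2)$. This leaves a collar of width $T'=1$. For $D_\circ(r)$ or $D_\infty(r)$, use $D_\circ(e^{-T}r)$ or $D_\infty(e^Tr)$, leaving a collar of width $T'=T$.

Let $\cF=A(r_1,r_2)$ and put $\omega=\log|r_2/r_1|>0$. If $\omega>2T$ on $\cU\he{\sigma}$, use $A(e^Tr_1,e^{-T}r_2)$, leaving two collars of width $T'=T$. Suppose this fails. By Lemma~\ref{lem:finite}(c), $r_2/r_1=cs^\alpha e^\theta$ with $|\theta|\le1$ on $\cU\he{\sigma/4}$. We claim that $\alpha=0$. Otherwise, starting from any point of $\cU\he{\sigma}$, multiply the last coordinate occurring in $s^\alpha$ by $e^{\pm3T}$ and choose the later coordinates arbitrarily. This gives a point of $\cU\he{\sigma/4}$ where $\omega$ is smaller by at least $3T-2>2T$, so $\omega>2T$ at the starting point, contrary to assumption.

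Thus $\log(r_2/r_1)$ is a holomorphic map to the right half-plane. Lemma~\ref{lem:fund}(a) gives $\omega_0\le\omega\le\frac43\omega_0$ on $\cU\he{\sigma}$, for some $0<\omega_0\le2T$. Two collars of width $T'=\frac23\omega_0$ now cover $\cF$. In both cases $T'\le2T$ and $\omega\ge\frac32T'$.

It remains to cover a collar. Let $cr$, with $c$ constant, have depth $t\in[0,T']$, and put $\lambda=\frac1{10}\min(1,t+1/\rho)$. On the disc whose $\{\sigma\}$-extension is $D(\lambda(cr)^q)$, consider
\[
\zeta\longmapsto z=cr\big(1+\zeta/(cr)^q\big)^{1/q},
\]
using the principal branch. This map is tame and satisfies $z^q=\zeta+(cr)^q$, so preparedness is preserved. For $q=1$ it is a translation by $cr$. On the extension we have $|\log(z/cr)|<2\lambda$, so $z\in\cF\he{\rho}$. The image of the unextended disc contains $\{|\log(z/cr)|<\sigma\lambda/(14|q|)\}$. Summing over dyadic ranges of $t+1/\rho$, we need $O(q^2\sigma^{-2}\rho)$ such maps for the depths up to $1$. The remaining depths need $O(q^2\sigma^{-2}T)$ maps.
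\end{proof}

\section{Proof of the cutting theorem}\label{sec:cutting}

Theorem~\ref{thm:cutting} is trivial in $\C^0$. Throughout this section we assume it in $\C^n$ and prove it in $\C^{n+1}$, with coordinates $(x,y)\in\C^n\times\C$. The weight of a subfamily $\Lambda$ is denoted by $w(\Lambda)$, and $B(p,r)$ is the closed disc of radius $r\ge0$ about $p$.

\subsection{Step 1: Reduction to graphs}\label{sec:graphs}
A \emph{graph} $i$ consists of a tame cellular map $f_i:\cC_i^{1/4}\to\C^n$ and a tame holomorphic function $\phi_i$ on $\cC_i^{1/4}$. We regard $f_i$ as a chart by restricting it to $\hC_i$. If $f_i$ does not cross $g$, the \emph{branches} of $i$ over $g$ are the functions $\phi_i\circ h$, where $h$ is a lift of $g$ to $f_i$ whose image meets $\cC_i$. Every branch over a composition $g\circ g'$ is the pullback of a branch over $g$.

A chart $(x,y)$ in $\C^{n+1}$ is \emph{clean} for $i$ if $f_i$ does not cross $x$ and $y-\psi$ is pure for every branch $\psi$ of $i$ over $x$. Given a weighted family of graphs, a tame chart is \emph{light} if it is clean for all of them outside a set of weight $P$.

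\begin{proposition}\label{prop:graphs}
For any finite family of graphs of total weight $W$, the space $\C^{n+1}$ is covered by $P(1+W)^{n+1}$ light charts.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cutting} from Proposition~\ref{prop:graphs}]
By Theorem~\ref{thm:BCN}(b), we may replace each given chart by $P$ prepared charts of the same weight, defined on $1/4$-extensions. Let $f=(f',\pm z^q+\phi)$ be one of these, on the cell $\cB\odot\cF$. Associate with it the graphs $(f',\phi)$ and $(f',\phi\pm r^q)$, where $r$ runs over the radii of $\cF$. Give each of them the weight of $f$.

Apply the proposition, and refine so that each resulting chart $(x,y)$ is light on a cell $\hU\he{\sigma}$ with $\sigma=1/P$. We claim that if it is clean for the graphs associated with $f$, then $f$ does not cross its restriction to $\hU$.

Suppose that $(x,y)(s)=f(z',z)$, with $s$ over $\hU$ and $(z',z)\in\cB\odot\cF$. Let $h'$ be the lift of $x$ to $f'$ with $h'(s)=z'$, and put $Y=\pm(y-\phi\circ h')$. If $\cF=*$, then $Y\equiv0$ and $(h',0)$ is the required lift. If $\cF$ is a disc, put $\zeta=Y$. If $\cF$ is annular, then $Y$ has no zeros, and we let $\zeta$ be its $q$-th root with $\zeta(s)=z$.

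For each radius $r$, Lemma~\ref{lem:finite}(b) shows that $(\zeta/r\circ h')^q$ has oscillation at most $1/10$ over $\hU$. So if $|\zeta/r\circ h'|$ is less than $1$ at $s$, it is less than $2$ everywhere, and if it exceeds $1$ at $s$, it exceeds $1/2$ everywhere. Thus $(h',\zeta)$ is a lift to $f$, proving the claim.

Each chart is therefore crossed by weight at most $P$. Multiplying all weights by this quantity at the outset finishes the proof.
\end{proof}

We turn to Proposition~\ref{prop:graphs}. For $x\in\C^n$ and $E\subset\C$, put
\[
I(x,E)=\{i: f_i(z)=x\text{ and }\phi_i(z)\in E\text{ for some }z\in\cC_i\},\qquad
\mu_x(E)=w(I(x,E)).
\]
The set function $\mu_x$ is monotone and subadditive, and it depends only on the intersection of $E$ with a finite set. Define $\widehat I(x,E)$ in the same way, with $\hC_i$ in place of $\cC_i$. We may assume that
\begin{equation}\label{eq:doubling}
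w(\widehat I(x,E))\le\Gamma\mu_x(E)+1\quad\text{for all }x,E,\text{ with a fixed }\Gamma\le P.
\end{equation}

To arrange this, use Lemma~\ref{lem:refine} to cover $\hC_i$ by the sets $h(\cU)$, for at most $\Gamma/2$ elementary maps $h:\cU^{1/4}\to\cC_i^{1/4}$. Add to the family the \emph{children} $(f_i\circ h,\phi_i\circ h)$, with weight $w_i/\Gamma$. Repeat with the children until a generation of total weight at most $1$ is reached. All descendants are elementary pullbacks of the original graphs. They are therefore uniformly tame, and one value of $\Gamma$ serves for all generations. The total weight at most doubles. Every $i\in\widehat I(x,E)$ outside the last generation has a child in $I(x,E)$, which gives \eqref{eq:doubling}.

\subsection{Step 2: Covering an annulus of small weight}
We use the inductive hypothesis through the following lemma.

\begin{lemma}\label{lem:relative}
Let $g:\hU\to\C^n$ be a tame chart, $\Phi$ a tame holomorphic function on $\hU\times\C$, and $\Lambda$ a set of graphs. Let $\kappa>0$ and $0<\sigma\le1$. There are
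\[
\poly_F(D,1/\sigma)\,(1+w(\Lambda)/\kappa)^n
\]
tame cellular maps $h:\hV\he{\sigma}\to\hU$ such that the sets $h(\cV)$ cover $\cU$, and each $h$ has the following property. For all $i\in\Lambda$ outside a set of weight at most $\kappa$, the chart $f_i$ does not cross $g\circ h$, and $\Phi(h,\psi)$ is pure for every branch $\psi$ of $i$ over $g\circ h$.
\end{lemma}

\begin{proof}
For each $i\in\Lambda$, apply Theorem~\ref{thm:BCN}(a) to $\cU^{3/4}\times\cC_i$ inside $\hU\times\hC_i$, making $\Phi(s,\phi_i(z))$ and the $n$ components of $g(s)-f_i(z)$ pure. Keep the charts $(u,v)$ on which $g\circ u=f_i\circ v$. Since $f_i$ has finite fibers, the last $n$ coordinates of their cells have type $*$. So each $u$ is a chart in $\C^n$. Give it weight $w_i/\kappa$, and apply Remark~\ref{rem:local} to all these charts.

Let $h$ be a resulting chart. For all $i$ outside a set of weight $\kappa$, no chart $u$ coming from $i$ crosses $h$. For such an $i$, suppose that $g(h(s))=f_i(z)$ with $z\in\cC_i$. Then $(h(s),z)=(u,v)(\zeta)$ for one of the charts and a point $\zeta$ of its unextended cell. Let $\lambda$ be the lift of $h$ to $u$ with $\lambda(s)=\zeta$. Then $v\circ\lambda$ is the lift of $g\circ h$ to $f_i$ with value $z$ at $s$, and $\Phi(h,\phi_i\circ v\circ\lambda)$ is pure. Finally, refine to obtain the required extension.
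\end{proof}

Fix an absolute constant $K_1$ such that every subset of a disc of radius $10^4t$ is covered by $K_1$ closed discs of radius $t$ centered in that subset. Put $K=3K_1+1$. A pair $(b,e)\in\C^2$ \emph{captures} $y$ over $x$ if
\[
|e|\le|y-b|\qquad\text{and}\qquad
\mu_x\big(\{y':|e|/8<|y'-b|<8|y-b|\}\big)\le K.
\]

Now let $g:\hU\to\C^n$ be a tame chart, and let $b,e$ be tame holomorphic functions on $\hU$, with $e$ pure. A graph $i$ is \emph{stable} for $(g,b,e)$ if $f_i$ does not cross $g$ and each of its branches $\psi$ is either \emph{inner}, meaning $|\psi-b|\le|e|/4$ everywhere, or \emph{outer}, meaning $|\psi-b|>|e|/8$ everywhere. For $e\equiv0$ the condition on $\psi$ says that $\psi-b$ is pure. For $e\not\equiv0$ it holds whenever $(\psi-b)/e$ has oscillation at most $1/10$.

\begin{lemma}\label{lem:capture}
Suppose that the unstable graphs have weight at most $k$. Then there are $P(1+k)^n$ light charts and a set $\Lambda$ of graphs of weight at most $P(1+k)^n$ with the following property. If $s\in\cU$ and $(b(s),e(s))$ captures $y$ over $g(s)$, then the charts cover $(g(s),y)$. If also $y\ne b(s)$, then $I(g(s),\{y\})\subset\Lambda$.
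\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:relative} to the unstable graphs, with $\Phi=(y-b)(y-b-e)$, $\kappa=1$ and $\sigma=1/P$. By Lemma~\ref{lem:finite}(b), the unstable graphs on each of the $P(1+k)^n$ resulting charts have weight at most $1$. Refine once more and rename. It now suffices to find $P$ charts and a set $\Lambda$ of weight $P$, assuming that all graphs outside a set of weight $1$ are stable on $\hU\he{1/P}$.

By Lemma~\ref{lem:finite}(c), each outer branch $\psi$ of a stable graph satisfies
\[
c_\psi|s^{\alpha}|\le|\psi-b|\le2c_\psi|s^{\alpha}|\quad\text{over }\hU,
\]
for some $\alpha\in\cE$ and $c_\psi>0$. Let $G_\alpha(c)$ be the set of stable graphs having an outer branch with exponent $\alpha$ and $c_\psi\le c$. Let $c_\alpha$ be the least $c$ with $w(G_\alpha(c))>\Gamma K+1$, or $\infty$ if there is none. Let $\Lambda$ consist of the unstable graphs and of all the sets $G_\alpha(c)$ with $c<c_\alpha$. Then $w(\Lambda)\le1+|\cE|(\Gamma K+1)\le P$. Put $m(s)=\min_\alpha c_\alpha|s^\alpha|$. No branch of a graph outside $\Lambda$ meets the region
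\begin{equation}\label{eq:free}
|e|/4<|y-b|<m.
\end{equation}

Every captured point satisfies
\begin{equation}\label{eq:captured}
|e|\le|y-b|\le m/4.
\end{equation}
Indeed, suppose that $2c_\alpha|s^\alpha|<8|y-b|$ for some $\alpha$. Then $G_\alpha(c_\alpha)\subset\widehat I(g(s),E)$, where $E$ is the annulus in the definition of capture. This contradicts \eqref{eq:doubling}. The assertion about $\Lambda$ follows from \eqref{eq:free} and \eqref{eq:captured}.

Apply Lemma~\ref{lem:osc} on $\hU\times\C$, with $\eta=1/10$, to the functions
\[
y-b,\qquad \frac{y-b}{e}\quad(\text{if }e\not\equiv0),\qquad
\Big(\frac{4(y-b)}{c_\alpha s^\alpha}\Big)^{\nu_\alpha}\quad(c_\alpha<\infty),
\]
where $\nu_\alpha\le P$ is a denominator of $\alpha$. Keep the charts containing a point which satisfies \eqref{eq:captured}. On each of them, either \eqref{eq:free} holds throughout, or $e\equiv0$ and $y\equiv b$. In both cases the composition with $(s,y)\mapsto(g(s),y)$ is clean for every graph outside $\Lambda$.
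\end{proof}

\subsection{Step 3: Packets}
Let $L\ge2$ be a parameter, to be fixed at the end. At \emph{level} $j\ge0$ we write $k=L^j$, and $Q$ denotes a quantity $\poly_F(D,L,2^j)$.

A pair $(a,R)\in\C\times[0,\infty)$ is a \emph{$j$-site} over $x$ if
\[
\mu_x\big(B(a,2^{-j}R/25)\big)\le KLk
\qquad\text{and}\qquad
\mu_x\big(\{R/2\le|y-a|\le2R\}\big)\ge k.
\]
A point $y$ is \emph{visible} from $(a,R)$ if there is a pair $(b_0,e_0)$ with $|b_0-a|,|e_0|\le1000R$ such that every pair $(b,e)$ with $|b-b_0|,|e-e_0|\le R/1000$ captures $y$ over $x$. Let $\Vis_x(a,R)$ be the set of visible points. For $R=0$ it is the set captured by $(a,0)$.

A \emph{packet} $\tau$ of level $j$ consists of at most $Qk^n$ light charts and a set $\Lambda_\tau$ of graphs of weight at most $Qk^{n+1}$.

\begin{lemma}\label{lem:packets}
For each graph $i$ and each level $j$ with $k\le W$, there is a family $\cT_{i,j}$ of at most $Q(W/k)^n$ packets with the following property. If $(a,R)$ is a $j$-site over $x$ and $i\in I(x,\{a\})$, then for some $\tau\in\cT_{i,j}$ the charts of $\tau$ cover $\{x\}\times\Vis_x(a,R)$, and
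\[
I\big(x,\ \Vis_x(a,R)\cup B(a,2^{-j}R/50)\big)\subset\Lambda_\tau.
\]
\end{lemma}

\begin{proof}
Put $\eta=\eta_0\,16^{-j}$, where $\eta_0$ is a small absolute constant. Apply Lemma~\ref{lem:relative} to the chart $f_i$ and to all the graphs, with $\Phi=y-\phi_i$, $\kappa=k/2$ and $\sigma=\eta/P$. We construct at most one packet from each of the $Q(W/k)^n$ resulting maps $h:\hU\he{\sigma}\to\hC_i$.

Write $g=f_i\circ h$ and $a=\phi_i\circ h$. We must serve the $j$-sites $(a(s),R)$ over $g(s)$ with $s\in\cU$, and we may assume that there is one. Put $H=\Gamma KLk+1$. Let $\Lambda_0$ be the exceptional set of weight at most $k/2$. Let $\Lambda_1$ be the set of other graphs having a branch identically equal to $a$. By \eqref{eq:doubling} and the existence of a site, $w(\Lambda_1)\le H$. Each remaining branch of a graph outside $\Lambda_0$ has the form
\[
\psi=a+c_\psi s^\alpha e^{\theta},\qquad \alpha\in\cE,\quad |\theta|\le\eta\text{ over }\hU.
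\]

\emph{Marked branches.}
Let $N\le P$ bound the number of branches of a graph. Put $\kappa'=k/(2|\cE|)$, and let $J\le PL$ be the least integer with $J\kappa'>NH$. Give each branch the weight of its graph. For each $\alpha$, order the branches of exponent $\alpha$ by increasing $|c_\psi|$. For $1\le u\le J$, the \emph{$u$-th mark} is the first branch at which the cumulative weight reaches $u\kappa'$, if there is one.

Let $\cE'$ be the set of exponents for which the $J$-th mark exists, and let $c_\alpha$ be its coefficient. Let $\Lambda_2$ consist of the graphs with a branch which strictly precedes a $J$-th mark or has exponent outside $\cE'$. Then $\Lambda'=\Lambda_0\cup\Lambda_1\cup\Lambda_2$ has weight at most $PLk$. Every branch of a graph outside $\Lambda'$ has $\alpha\in\cE'$ and $|c_\psi|\ge|c_\alpha|$.

Apply Lemma~\ref{lem:capture} to $(g,a,0)$, and put its charts and its set of graphs in the packet, together with $\Lambda'$. This serves the sites with $R=0$.

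\emph{Finding the scale.}
Consider a site $(a(s),R)$ with $R>0$, and put $t=2^{-j}R/25$. We have
\begin{equation}\label{eq:far}
|c_\alpha s^\alpha|>e^{-\eta}t\qquad(\alpha\in\cE').
\end{equation}
Otherwise all branches up to the $J$-th mark take a value in $B(a(s),t)$ at $s$. Their graphs then have weight greater than $H$, contradicting \eqref{eq:doubling}. In particular, $I(g(s),B(a(s),t/2))\subset\Lambda'$.

Next, the monomial $\mon=c_\psi s^\alpha$ of some marked branch satisfies
\begin{equation}\label{eq:scale}
t/2\le|\mon(s)|\le4R.
\end{equation}
Indeed, by the second condition on a site, there is an $\alpha$ for which the branches with $R/4\le|c_\psi s^\alpha|\le4R$ have weight at least $\kappa'$. They form an interval in the ordering, within which the cumulative weight first reaches some positive multiple $u\kappa'$. If $u\le J$, take the $u$-th mark. Otherwise take the $J$-th mark and use \eqref{eq:far}.

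\emph{The remaining charts.}
Fix one of the at most $PL$ marked monomials $\mon$, and put $v_\alpha=\mon/(c_\alpha s^\alpha)$ for $\alpha\in\cE'$. Pass to a $\nu$-cover, $\nu\le P$, on which $\mon$ is single-valued. The $2^{-1/\nu}$-extension of $\cU_{\times\nu}$ maps into $\hU$. Apply Lemma~\ref{lem:osc} there to single-valued powers of the $v_\alpha$. We obtain $Q$ charts covering $\cU$ on which $\mon$ is single-valued and every $v_\alpha$ has oscillation at most $\eta$.

Keep those charts containing a point where $|v_\alpha|\le200\cdot2^j$ for all $\alpha$. By \eqref{eq:far} and \eqref{eq:scale}, they cover every $s$ at which $\mon$ was chosen above. On such a chart $|v_\alpha|=O(2^j)$. Hence, for a branch $\psi$ of a graph outside $\Lambda'$, the values of
\[
\xi=\frac{\mon}{\psi-a}=\frac{c_\alpha}{c_\psi}\,v_\alpha e^{-\theta}
\]
have Euclidean diameter $O(4^j\eta)$. Consider the $Q$ pairs
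\[
b=a+\beta\mon,\quad e=\gamma\mon,\qquad
\beta,\gamma\in10^{-4}\Z[\sqrt{-1}],\quad\gamma\ne0,\quad|\beta|,|\gamma|\le10^5\cdot2^j.
\]
We have $(\psi-b)/e=(\xi^{-1}-\beta)/\gamma$. This M\"obius transformation of $\xi$ has Lipschitz constant $O(4^j)$ in the chordal metric. So for small $\eta_0$, every graph outside $\Lambda'$ is stable.

Apply Lemma~\ref{lem:capture} to every monomial, chart and pair just described, and add the output to the packet. Since $w(\Lambda')\le PLk$, the packet satisfies the required bounds. By \eqref{eq:scale}, every pair $(b_0,e_0)$ in the definition of visibility is within $R/1000$ of the value at $s$ of one of our pairs, for which $e\ne0$. Both assertions about visible points now follow from Lemma~\ref{lem:capture}.
\end{proof}

\subsection{Step 4: Every point is visible from many sites}
The following lemma concerns a single fiber, so we omit $x$ from the notation. The last part of its proof is a point selection of the kind familiar from Hofer's lemma~\cite{HV}.

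\begin{lemma}\label{lem:plane}
Suppose that $\mu(\C)>K$, and let $y\in\C$. There are a level $j$ and a set $Y=\{y':r_1\le|y'-p|\le r_2\}$, with $0\le r_1\le r_2$ and $\mu(Y)\ge L^j$, such that every $a\in Y$ belongs to a $j$-site $(a,R)$ satisfying $y\in\Vis(a,R)$ and
\[
Y_a:=\{y'\in Y:|y'-p|\ge|a-p|\}\subset\Vis(a,R)\cup B(a,2^{-j}R/50).
\]
\end{lemma}

\begin{proof}
Let $d\ge0$ be least with $\mu(B(y,d))>K$. For $q\in\C$, let $r(q)$ be the least radius with $\mu(B(q,r(q)))\ge1$. This function is $1$-Lipschitz. Let $p$ minimize it on $B(y,d)$, and put $r=r(p)$. Write $S(t,t')=\{t<|y'-p|\le t'\}$. We use two criteria for visibility.
\begin{enumerate}
\item[(V1)] If $0<R\le20d$ and $|y-a|\le200R$, then $y\in\Vis(a,R)$.
\item[(V2)] Let $|a-p|\le2R$ and $R'\in\{R,100R\}$. If $\mu(S(R'/100,20d))\le K$, then every $y^*$ with $R'\le|y^*-p|\le2d$ lies in $\Vis(a,R)$.
\end{enumerate}
For (V1), take $(b_0,e_0)=(y+3\varrho,\varrho)$ with $\varrho=R/1000$. The nearby pairs satisfy $|e|\le2\varrho\le|y-b|\le4\varrho$, so their annuli lie within distance $36\varrho<d$ of $y$. For (V2), take $(b_0,e_0)=(p,R'/2)$. The nearby pairs satisfy $|b-p|\le R'/100$ and $0.49R'\le|e|\le0.51R'$, so their annuli lie in $S(R'/100,20d)$.

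Call $q$ a \emph{partner} if $100r\le|q-p|\le20d$ and $r(q)\le|q-p|/100$. The partners form a compact set. Let $R_*$ be their largest distance from $p$, or $R_*=100r$ if there is no partner. For $q\in S(R_*,20d)$ we have $\mu(B(q,|q-p|/100))<1$. Therefore
\begin{equation}\label{eq:shell}
\mu\big(S(t,100t)\cap S(R_*,20d)\big)\le K_1\qquad\text{for all }t\ge0.
\end{equation}

\emph{Case 1: $\mu(S(100R_*,2d))\ge1$.}
Take $j=0$ and $Y=\{r_1\le|y'-p|\le2d\}$, with $r_1$ as large as possible subject to $\mu(Y)\ge1$. Then $r_1>100R_*$ and $\mu(S(r_1,2d))<1$. By \eqref{eq:shell},
\[
\mu(S(r_1/100,20d))\le2K_1+1\le K.
\]
For $a\in Y$, put $R=|a-p|$. The disc $B(a,R/25)$ lies in $S(r_1/100,20d)$, and $B(p,r)$ lies in $\{R/2\le|y'-a|\le2R\}$. So $(a,R)$ is a $0$-site. By (V2), $Y_a\subset\Vis(a,R)$. The point $y$ is visible by (V2) if $|y-p|\ge R$, and by (V1) otherwise.

\emph{Case 2: $\mu(S(100R_*,2d))<1$.}
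By \eqref{eq:shell}, $\mu(S(R_*,20d))\le2K_1+1$. We claim that a partner exists. If $r=0$, then $p$ is one. If $r>0$ and there is none, then $B(p,R_*)\cap B(y,d)$ is covered by $K_1$ discs of radius $r/2$ centered in $B(y,d)$. Each has weight less than $1$, by the minimality of $r$. This gives $\mu(B(y,d))\le3K_1+1=K$, a contradiction.

Put $R=R_*$ and $\varrho_j=2^{-j}R/100$. Start at $j=0$ with $p_1=p$ and a partner $p_2$ at distance $R$. At stage $j$ we have
\[
\mu(B(p_\iota,\varrho_j))\ge L^j\qquad(\iota=1,2).
\]
If for both $\iota$ there is a point $p'_\iota\in B(p_\iota,5\varrho_j)$ with $\mu(B(p'_\iota,\varrho_{j+1}))\ge L^{j+1}$, move to these points and increase $j$. The process stops, because $\mu(\C)$ is finite. Each point has then moved by at most $R/10$. For one of them, say $p_1$ after relabeling, we have $\mu(B(p_1,5\varrho_j))\le K_1L^{j+1}$.

Take $Y=B(p_1,\varrho_j)$. For $a\in Y$, the disc $B(a,4\varrho_j)$ lies in $B(p_1,5\varrho_j)$, and $B(p_2,\varrho_j)$ lies in $\{R/2\le|y'-a|\le2R\}$. So $(a,R)$ is a $j$-site. Also $Y\subset B(a,2\varrho_j)$ and $|a-p|\le2R$. The point $y$ is visible by (V2) with $R'=100R$ if $|y-p|\ge100R$, and by (V1) otherwise. This argument includes the case $R=0$.
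\end{proof}

\subsection{Step 5: Selecting the packets}
We finish the proof of Proposition~\ref{prop:graphs}. If $\mu_x(\C)\le K$, then $(0,0)$ captures every $y$ over $x$. All such points are covered by $P(1+W)^n$ light charts, by Lemma~\ref{lem:capture} applied with $b=e=0$ to the $2^n$ cells making up $\C^n$.

For the other points, a single random sample of centers would lose a factor $\log W$. We use a sequence of samples instead, keeping a packet only if the preceding sample fails near it. This is related to the resampling in~\cite{CF}, and the estimate below is the double sampling argument of Vapnik--Chervonenkis and Haussler--Welzl~\cite{HW}.

A \emph{range} is a set of graphs of the form $I(x,\{r\le|y-p|\le r'\})$. The parameters $(x,p,r,r')$ for which a given graph lies in the range form a tame set. By (S3), the ranges induce at most $\poly_F(D,m)$ subsets on any set of $m$ graphs.

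Fix a level $j$ with $k=L^j\le W$. Choose independent random sets $X_0,\dots,X_{t_*}$ of graphs, where $X_t$ contains each $i$ independently with probability $\min(1,4^tw_i/k)$. Take $t_*$ so large that $X_{t_*}$ contains every graph. A packet $\tau$ is \emph{$t$-bad} if $t=0$, or if $X_{t-1}$ misses some range which is contained in $\Lambda_\tau$ and has weight at least $2^{-t}k$. We \emph{keep} $\tau\in\cT_{i,j}$ if, for some $t$, we have $i\in X_t$ and $\tau$ is $t$-bad.

\begin{lemma}\label{lem:kept}
For every outcome of the sampling, the kept packets of all levels cover all points $(x,y)$ with $\mu_x(\C)>K$.
\end{lemma}

\begin{proof}
Take $j$ and $Y=\{r_1\le|y'-p|\le r_2\}$ from Lemma~\ref{lem:plane}. Then $k\le W$. Descending from $t=t_*$, we maintain a point $a\in Y$ and a graph $i\in X_t\cap I(x,\{a\})$ such that
\[
\mu_x(Y_a)\ge(1-2^{-t})k.
\]
Initially, let $a$ be nearest to $p$ among the points of $Y$ with positive weight.

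Lemmas~\ref{lem:packets} and~\ref{lem:plane} give a packet $\tau\in\cT_{i,j}$ which covers $(x,y)$ and satisfies $I(x,Y_a)\subset\Lambda_\tau$. If $\tau$ is $t$-bad, it is kept and we are done. Otherwise $t\ge1$, so $\mu_x(Y_a)\ge2^{-t}k$. Let $r'\le r_2$ be least such that $\{|a-p|\le|y'-p|\le r'\}$ has weight at least $2^{-t}k$. The corresponding range lies in $\Lambda_\tau$, so a graph of $X_{t-1}$ passes through a point $a'$ of this set. By the minimality of $r'$, we have $\mu_x(Y_a\setminus Y_{a'})<2^{-t}k$. Hence $\mu_x(Y_{a'})\ge(1-2^{-(t-1)})k$, and we continue with $a'$. The process ends at the latest when $t=0$.
\end{proof}

\begin{lemma}\label{lem:count}
The expected number of kept packets of level $j$ is at most $Q(W/k)^{n+1}$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $p_t$ be the probability that it is $t$-bad. Let $t\ge5$ and $m=2^{t-2}$. Write $X=X_{t-1}$, and let $X'$ be an independent copy of $X$.

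Suppose that $X$ misses a range $G\subset\Lambda_\tau$ of weight at least $2^{-t}k$. Then no element of $G$ is sampled with probability $1$, so $|X'\cap G|$ has mean at least $m\ge8$. By Chebyshev's inequality, it is at least $m/2$ with probability at least $1/2$. Thus $p_t$ is at most twice the probability that some range $G\subset\Lambda_\tau$ satisfies $X\cap G=\varnothing$ and $|X'\cap G|\ge m/2$.

Condition on $X\cup X'$ and $X\cap X'$. The elements of the symmetric difference are then assigned to $X$ or $X'$ by independent fair coins. So $X$ misses a fixed subset of $X\cup X'$ of size at least $m/2$ with probability at most $2^{-m/2}$. The ranges induce $\poly_F(D,N')$ subsets of $(X\cup X')\cap\Lambda_\tau$, where $N'$ is the size of this set. The variable $N'$ is a sum of independent indicators with mean at most $4^tQk^n$, so each of its moments is bounded by a polynomial in that quantity. Consequently
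\[
p_t\le(4^tQk^n)^c\,2^{-2^{t-3}},\qquad c=O_F(1).
\]
Use $p_t\le1$ until $2^{t-4}\ge c\log_2(Qk^n)$, and the last bound from then on. This gives
\[
\sum_t4^tp_t=O_F\big((1+\log(Qk^n))^2\big)\le Q,
\]
since $\log k=j\log L$. As $X_t$ and $X_{t-1}$ are independent, a packet of $\cT_{i,j}$ is kept with probability at most $Qw_i/k$. Now sum over $i$ and over $\cT_{i,j}$.
\end{proof}

At each level, choose an outcome which does not exceed the expectation. The number of charts in the kept packets is then at most
\[
\sum_jQ\,(W/L^j)^{n+1}L^{jn}\le\poly_F(D,L)\,W^{n+1}\sum_j(2^{c'}/L)^j,
\]
where $c'=O_F(1)$ does not depend on $L$. Take $L=2^{c'+1}$. With Lemma~\ref{lem:kept}, this proves Proposition~\ref{prop:graphs}, and hence Theorem~\ref{thm:cutting}.\qed

\section{Proofs of the parametrization theorem and the lower bound}\label{sec:main}

\subsection{Analytic sets of higher codimension}
We use two classical results. By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic. By Bishop's theorem~\cite{Bis}, if $E$ is an analytic subset of a complex manifold $U$, and a pure-dimensional analytic subset of $U\setminus E$ has locally finite volume in $U$, then its closure in $U$ is analytic. The volume condition holds for definable sets by the Crofton formula.

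\begin{proposition}\label{prop:codim}
Let $Z$ be a tame analytic subset of a tame cell $\cC^\delta$, where $\delta\le2/3$. Then $Z\cap\cC$ is covered by $P$ tame charts with images in $Z$.
\end{proposition}

\begin{proof}
It suffices to find tame holomorphic maps $h:\hU\to Z$, not necessarily cellular, such that the sets $h(\cU)$ cover $Z\cap\cC$. Indeed, let $\ell$ be the length of $\cC$, and apply Theorem~\ref{thm:BCN}(a) on $\C^\ell\times\hU$ to the hypersurfaces $z_\iota=h_\iota(s)$. Take the cells contained in the graph of $h$ and retain their first $\ell$ coordinates. These are $P$ charts into $h(\hU)$ which cover $h(\cU)$. We may therefore change coordinates freely.

We use induction on $n=\dim\cC$, and then on the number of annular coordinates. Delete the coordinates of type $*$. By Lemma~\ref{lem:refine} we may assume that $\delta=1/2$. The case $Z=\hC$ is trivial. Otherwise, the union $Z'$ of the components of codimension one is tame, being defined by a condition on the local dimension. So is the union of the other components, which is the closure of $Z\setminus Z'$. Theorem~\ref{thm:BCN}(a) handles $Z'$, so we may assume that $\dim Z\le n-2$.

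\emph{Proper projections.}
Suppose first that $\cC=\cB\odot\cF$ and that $Z$ misses $\hB\odot\partial\cF$, where $\partial\cF$ is the union of the boundary circles. Consider $Z\cap(\hB\odot\cF)$. If $\cF$ has a puncture at $0$ or $\infty$, take the closure across the puncture, which is analytic by Bishop's theorem. The resulting set is proper over $\hB$, so its image is a tame analytic set of dimension less than $\dim\cB$. By induction, the part of this image in $\cB$ is covered by $P$ charts contained in it. They have dimension less than $\dim\cB$. Pull back $\cF$ and $Z$ along these charts and apply induction on $n$ again.

\emph{No annular coordinates.}
After rescaling, $\cC$ is the unit polydisc. We follow the construction of Weierstrass polydiscs in \cite[Lemma 20]{BN17}. For $z_0\in\cC$, the tame set
\[
X=\{0\}\cup\{\lambda(z-z_0):z\in Z,\ |\lambda|=1\}
\]
has measure zero. We claim that some $v$ with $|v|\le1/4$ has distance at least $\eta=1/P$ from $X$.

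Take a cubical grid of mesh $\varepsilon$ with no vertex in $X$. If a closed cube meets $X$, then a face of least dimension meeting $X$ contains a connected component of the intersection of $X$ with the affine span of that face. The unit ball meets $O_n(\varepsilon^{1-2n})$ such spans. By (S2), at most $P\varepsilon^{1-2n}$ cubes in that ball meet $X$. Taking $\varepsilon=1/P$ proves the claim.

Choose unitary coordinates centered at $z_0$, with $v$ on the last axis. The cell $D(\eta/2n)^{n-1}\times D(|v|)$ satisfies the hypothesis of the previous case, and it contains the ball of radius $\eta/2n$ about $z_0$. Hence $P$ such cells cover $\cC$.

\emph{The general case.}
Rescale the disc coordinates following the last annular coordinate to radius $1$, and move them in front of it. Now $\cC=\cB\odot\cF$ with $\cF$ annular. The set $\cB^{3/4}\odot\partial\cF$ is covered by $O(1)$ translates of cells $\cB^{3/4}\odot D(r/10)$, where $r$ is a radius of $\cF$. These have fewer annular coordinates. By induction, $Z\cap(\cB^{3/4}\odot\partial\cF)$ is covered by $P$ charts into $Z$.

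The bases of these charts have dimension less than $\dim\cB$. Give them weight $2$, and use Remark~\ref{rem:local} to cover $\cB$ by $P$ charts $u$ into $\cB^{3/4}$ which they do not cross. Pull back $\cF$ and $Z$ along $u$. If $u$ has dimension less than $\dim\cB$, apply induction on $n$. Otherwise $u$ cannot lift to a chart of smaller dimension, so it misses the cores of all those bases. Then the pullback of $Z$ misses $\partial\cF$, and we are in the case of a proper projection.
\end{proof}

\subsection{Proof of the parametrization theorem}
We prove Theorem~\ref{thm:main}. Deleting the coordinates of type $*$, we may assume that $\cC\subset\C^n$. By Lemma~\ref{lem:refine}, $\cC$ is covered by $P\rho^n$ tame charts $g:\hU\to\cC\he{\rho}$. Fix one of them.

For each $i$, Proposition~\ref{prop:codim} covers $g^{-1}(Z_i)\cap\cU^{3/4}$ by $P$ charts into $g^{-1}(Z_i)$. Give all these charts weight $2$. By Remark~\ref{rem:local}, $\cU$ is covered by $PM^n$ tame charts $h$ into $\cU^{3/4}$ which none of them crosses. If the image of $h$ meets $g^{-1}(Z_i)$, it meets the core of a chart into $g^{-1}(Z_i)$, and so it lies in $g^{-1}(Z_i)$. Thus $g\circ h$ is compatible with every $Z_i$.

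By Theorem~\ref{thm:BCN}(b), we may replace each $g\circ h$ by $P$ prepared maps defined on $\{1\}$-extensions. By Lemma~\ref{lem:refine}, we may replace each of these by $P\sigma^{-3n}$ prepared maps defined on $\{\sigma\}$-extensions. Both steps preserve compatibility and tameness. The total number of maps is $P\rho^nM^n\sigma^{-3n}$.\qed

\subsection{Proof of the lower bound}
We prove Theorem~\ref{thm:lower}. Put $m=\lfloor M/n\rfloor\ge2$, $\Delta=1/2m$ and $X=\{\Delta,2\Delta,\dots,m\Delta\}$. Take the hyperplanes $z_\iota=p$, for $1\le\iota\le n$ and $p\in X$, and any $M-mn$ others. Let $T=\pi^2/2\sigma$, and write $D(1)\he{\rho}=D(R)$, so that $R\le1+2\pi/\rho$.

Let $\omega$ be the measure on $D(1)$ with density
\[
\frac1{(R-|z|)^2}+\sum_{p\in X}\frac{\mathbf 1_{E_p}(z)}{|z-p|^2},
\qquad E_p=\{e^{-T/2}\Delta\le|z-p|\le\Delta/4\}.
\]
The sets $E_p$ are disjoint. The first term has mass $\Omega(\rho)$, and the sum has mass $2\pi m(T/2-\log4)=\Omega(m/\sigma)$.

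Let $f$ be a prepared map on a one-dimensional cell $\cF\he{\sigma}$, with image in $D(R)\setminus X$. We claim that
\begin{equation}\label{eq:mass}
\int_{\cF}f^*\omega=O(\sigma^2).
\end{equation}
If $\cF$ is a disc, then $q=1$ and $f(\cF)$ is a disc of some radius $r_2$ about a point $c$. The extension enlarges it by a factor $\Theta\ge2\pi/\sigma$. Otherwise $f$ covers a set $\{r_1<|z-c|<r_2\}$, with $0\le r_1<r_2<\infty$, exactly $|q|$ times. The extension has image $\{r_1/\Theta<|z-c|<\Theta r_2\}$, where $\Theta=e^{|q|T}$. In both cases $R-|z|\ge(\Theta-1)r_2$ on $f(\cF)$.

We show that also $|z-p|\ge(\Theta-1)r_2$ for $z\in f(\cF)\cap E_p$. This is clear unless $\cF$ is annular and $|p-c|\le r_1/\Theta$. In that case $t=|z-c|$ satisfies $t\le\Delta/3$ and $|z-p|\le2t$. A neighbor $p'\in X$ of $p$ has $\Delta/2\le|p'-c|\le2\Delta$, so it lies beyond the outer boundary of the extension. Hence $\Theta t\le2\Delta$, and $|z-p|\le4e^{-T}\Delta<e^{-T/2}\Delta$. This contradicts $z\in E_p$.

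The integral in \eqref{eq:mass} is therefore at most $2\pi|q|(\Theta-1)^{-2}=O(\sigma^2)$, as claimed.

Now consider a cover as in the theorem. The images of cells of dimension less than $n$ are null for the product measure $\omega^n$. A map from an $n$-dimensional cell is open, so it avoids the hyperplanes, and \eqref{eq:mass} applies to each of its coordinates when the earlier ones are fixed. Its Jacobian is triangular, so by Fubini's theorem the image of the unextended cell has measure $O_n(\sigma^{2n})$. The polydisc has measure $\Omega_n((m/\sigma+\rho)^n)$, and the theorem follows.\qed

\appendix
\section{The real setting}\label{sec:real}

A cell or a cellular map is \emph{real} if its radii, or its components, are real at real points. Let $\R_+\cC$ be the set of points of $\cC$ whose coordinates, other than those of type $*$, are positive. A family of real cellular maps $f_j$ is a \emph{real cellular cover} of $\cC$ if the sets $f_j(\R_+\cC_j)$ cover the real points of $\cC$. By \cite[Appendix A]{BCN}, Theorem~\ref{thm:BCN} holds for real cells, maps and covers, provided that the hypersurfaces are invariant under conjugation.

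\begin{theorem}
If the cell $\cC\he{\rho}$ in Theorem~\ref{thm:main} is real, then it has a real cellular cover $\{\cC_j\he{\sigma}\to\cC\he{\rho}\}$ of size $\poly_F(D,\rho,1/\sigma)\cdot M^n$, by tame prepared maps compatible with every $Z_i$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and the real form of Theorem~\ref{thm:BCN}(b), it suffices to prove the following. For a tame prepared chart $f:\hC\to\C^\ell$, not necessarily real, there are $P$ tame holomorphic maps $h:\hU\to\hC$ on real cells, such that each $f\circ h$ is real and cellular, and the sets $h(\R_+\cU)$ cover $\cC\cap f^{-1}(\R^\ell)$.

We use induction on $\ell$. Write $f=(f',\pm z^q+\phi)$, and let $h'$ be one of the maps constructed for $f'$, with domain $\hU$. Let $\psi$ run over $\phi\circ h'$ and $(\phi\pm r^q)\circ h'$, where $r$ is a radius of the last fiber. Apply the real form of Theorem~\ref{thm:BCN}(a) on $\hU\times\C$ to the zero sets of the functions
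\[
(y-\psi(s))\big(y-\overline{\psi(\bar s)}\big).
\]
We obtain $P$ real maps $(s,y)$ on cells $\hV\he{1/P}$. Each $y-\psi(s)$ is pure on them, since by symmetry one factor vanishes identically only if both do.

Suppose that at a point of $\R_+\cV$ we have $y=\pm z^q+\phi(h'(s))$ with $(h'(s),z)\in\cC$. The argument of Section~\ref{sec:graphs} extends $(h'(s),z)$ to a lift to $f$ of the real cellular map $(f'(h'(s)),y)$ on $\hV$. By Lemma~\ref{lem:finite}(a), there are at most $P$ lifts, and each is single-valued and tame on a $\nu$-cover with $\nu\le P$.

After changing signs, the radii of $\cV$ are positive on the connected set $\R_+\cV$. So the roots defining $\cV_{\times\nu}$ may be chosen real, and $\R_+\cV_{\times\nu}$ maps onto $\R_+\cV$. Take all the lifts, and apply real refinement to restore the $1/2$-extensions. This gives the required maps.
\end{proof}

\end{document}
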